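\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Exact Lagrangian surfaces in Milnor fibers]{Exact Lagrangian surfaces of every genus in Milnor fibers, distinguished up to symplectomorphism}
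\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq1$, we show that the Milnor fiber of a hyperbolic $T_{p,q,r}$ singularity contains infinitely many exact Maslov-$0$ Lagrangian surfaces of genus $g$ that are Lagrangian isotopic but pairwise inequivalent under symplectomorphisms. We also determine which genera are realized by closed orientable exact Lagrangians in the Milnor fiber of any isolated hypersurface singularity in three variables.
\end{abstract}

\maketitle

\section{Introduction}

A closed exact Lagrangian surface $L$ in a Weinstein $4$-manifold can be mutated along a Lagrangian disk with boundary on $L$. Repeating this operation often gives infinitely many surfaces that are distinct up to Hamiltonian isotopy. They may still be images of one another under symplectomorphisms: Hacking and Keating~\cite{HK2} build symplectomorphisms out of such sequences of mutations. Capovilla-Searle~\cite[Theorem 1.1]{CS} proved that the Weinstein manifold $T_{p,q,r}$, with $p,r\geq1$ and $q\geq3$, contains infinitely many Hamiltonian isotopy classes of exact Maslov-$0$ tori, all smoothly isotopic and primitive in homology. We replace Hamiltonian isotopies by arbitrary symplectomorphisms, and tori by surfaces of any positive genus:

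\begin{theorem}\label{thm:main}
Let $p,q,r,g\geq1$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\frac1p+\frac1q+\frac1r<1$;
\item[(b)] $g=1$, $p+q+r\geq6$ and $(p,q,r)\neq(2,2,2)$.
\end{enumerate}
Then $T_{p,q,r}$ contains infinitely many closed exact Maslov-$0$ Lagrangian surfaces of genus $g$, no two of which are related by a symplectomorphism of $T_{p,q,r}$. These surfaces are all Lagrangian isotopic and primitive in homology.
\end{theorem}

No condition is imposed on the symplectomorphisms at infinity. Case (b) includes every triple that comes from a singularity, and every triple in~\cite[Theorem 1.1]{CS} other than $(1,3,1)$. Through adjacency, the theorem settles the possible genera in all $4$-dimensional Milnor fibers:

\begin{corollary}\label{cor:main}
Let $M_f$ be the Milnor fiber of an isolated hypersurface singularity $f$ in three variables. The set of genera of closed orientable exact Lagrangian surfaces in $M_f$ is
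\[
\{0\}\ \text{ if $f$ is simple},\qquad \{0,1\}\ \text{ if $f$ is parabolic},\qquad \Z_{\geq0}\ \text{ otherwise}.
\]
Each positive genus in this set is realized by infinitely many Hamiltonian non-isotopic exact Maslov-$0$ surfaces that are Lagrangian isotopic and primitive in homology.
\end{corollary}

For a general $f$ we distinguish these surfaces only up to Hamiltonian isotopy.

When $\frac1p+\frac1q+\frac1r\leq1$, we write $T_{p,q,r}$ for the completed Milnor fiber of the germ $x^p+y^q+z^r+axyz$ at the origin, with $a$ generic. The singularity is \textbf{parabolic} if equality holds and \textbf{hyperbolic} otherwise. For the other triples, $T_{p,q,r}$ is the completed total space of Keating's Lefschetz fibration~\cite{K3}, which is the manifold whose handlebody diagram is studied in~\cite{CS}.

Ritter~\cite{Ri} showed that exact Lagrangians in the Milnor fiber of a simple singularity are spheres, and Keating~\cite{K2} found an exact torus in all the other Milnor fibers. In the three parabolic cases, Vianna~\cite[Section 6.2]{Vi} obtained infinitely many exact tori, which are told apart by disk counts in a del Pezzo compactification; see also~\cite{To}. We claim no novelty for these three cases. The tori that we use in case (b) are those of Shende, Treumann and Williams~\cite{STW}, and our contribution there is the invariant that separates them.

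In higher genus, Casals and Gao~\cite{CG} and Casals and Ng~\cite{CN} found infinitely many Hamiltonian isotopy classes of exact surfaces in Stein surfaces chosen according to the genus. Keating~\cite{K4} constructed families of monotone surfaces in $\{x^2+y^4+z^r=1\}$ for sufficiently large $r$. Li~\cite{Li1,Li2} expected an exact surface of genus two in the Milnor fiber of $x^a+y^b+z^c$ whenever $\frac1a+\frac1b+\frac1c<1$. Corollary~\ref{cor:main} confirms this, and shows that each of these manifolds contains all genera.

Our surfaces are built from one torus and two spheres. We modify the spheres near the torus until they meet in $g+1$ points of equal action and index, and then perform surgery. This is modeled on Keating's torus, which is a surgery of two spheres at two points, and on the conjugate surfaces of~\cite{GK,STWZ}. To distinguish the surfaces we prove a finiteness statement, the simplest form of which is the following.

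\begin{theorem}\label{thm:disks}
Let $p,q,r\geq1$, and let $L\subset T_{p,q,r}$ be any closed exact Maslov-$0$ Lagrangian surface. Only finitely many classes in $H_1(L;\Z)$ are boundaries of Lagrangian compressing disks of $L$.
\end{theorem}

The proof combines homological mirror symmetry~\cite{K3,HK1} with Mukai's holomorphic form on moduli spaces of sheaves~\cite{Mu}. It yields an integer $n(L)$ that is invariant under symplectomorphisms, and we show that $n(L)$ is unbounded along suitable sequences of mutations.

\subsection{Outline of the article}
Section~\ref{sec:background} collects what we need about Fukaya categories, the manifolds $T_{p,q,r}$ and mutations. In Section~\ref{sec:finite} we define $n(L)$, prove Theorem~\ref{thm:disks}, and give a criterion for $n$ to grow. In Section~\ref{sec:construct} we construct the surfaces and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

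\section{Background}\label{sec:background}

\subsection{Fukaya categories and the manifolds $T_{p,q,r}$}

From now on, a \textbf{surface} in a Liouville $4$-manifold with trivialized canonical bundle is a closed, connected, embedded, exact Maslov-$0$ Lagrangian. Such an $L$ is orientable, and we fix a grading and a spin structure on it. Let
\[
\T_L=\Hom(H_1(L;\Z),\C^*),
\]
and let $z^\alpha$ be the character of $\T_L$ given by $\alpha\in H_1(L;\Z)$. Each rank one local system $\rho\in\T_L$ gives an object $L_\rho$ of the Fukaya category over $\C$, with $HF^*(L_\rho,L_\rho)=H^*(L;\C)$. We include these objects in the wrapped category $\mathcal W$. For a Weinstein manifold this does not change the split-closed derived category, which is generated by the cocores~\cite{CDGG,GPS}.

Floer cohomology groups of surfaces, and their products, are unchanged by an exact embedding of a Liouville domain containing the surfaces~\cite[Lemma 7.2]{AS}. We refer to this fact as \textbf{locality}.

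\begin{theorem}[{\cite{K3}, \cite[Theorems 1.1 and 1.2]{HK1}}]\label{thm:hms}
Let $p,q,r\geq1$.
\begin{enumerate}
\item There are a smooth projective surface $Y$ and an anticanonical divisor $\partial Y$ such that $D^b\mathcal W(T_{p,q,r})\simeq D^b\Coh(U)$, where $U=Y\setminus\partial Y$.
\item $T_{p,q,r}$ is obtained from $D^*T^2$ by attaching Weinstein handles along the conormal lifts of $p$, $q$ and $r$ parallel closed geodesics, with conormal directions $(1,0)$, $(0,1)$ and $(-1,-1)$ respectively, and completing.
\end{enumerate}
\end{theorem}

In particular $T_{p,q,r}$ is simply connected, so its symplectomorphisms preserve exactness and the Maslov class. We also need two results of Keating. First, the completed Milnor fiber of a $T_{p,q,r}$ singularity does not depend on the coordinates or on the parameter $a$~\cite[Section 2]{K2}. Second, if arbitrarily small perturbations of $f$ have a singularity of type $T_{p,q,r}$, then a Liouville domain with completion $T_{p,q,r}$ embeds exactly in $M_f$~\cite[Lemma 9.9]{K1}. In that case we call $f$ \textbf{adjacent} to $T_{p,q,r}$. The Liouville flow extends the embedding to the completion.

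\subsection{Compressing disks and mutation}\label{sec:model}

\begin{definition}
A \textbf{compressing disk} of a surface $L$ is an embedded Lagrangian disk $D$ such that $D\cap L=\partial D$, the intersection is clean, and $\partial D$ does not separate $L$. If $\nu$ is an inward normal of $D$, the covector $\omega(\nu,\cdot)|_{TL}$ co-orients $\partial D$. We write $\delta_D\in H^1(L;\Z)$ for the class that counts signed crossings with this co-oriented curve.
\end{definition}

We use the following model. On $\{z_1\neq0\}\subset(\C^2,\omega_{std})$, put
\[
m=\tfrac12(|z_1|^2-|z_2|^2),\qquad\theta=\arg z_1,\qquad\zeta=z_2e^{i\theta}.
\]
The standard Liouville form becomes $m\,d\theta+\frac12|\zeta|^2d\arg\zeta$. These coordinates identify $\{m\geq0\}\setminus\{0\}$ symplectically with the complement of $\{m=0,\ \zeta=0\}$ in $[0,\infty)\times S^1\times\C$.

An embedded path $\ell\subset\C^*$ gives a Lagrangian cylinder $C_\ell=\{m=0,\ \zeta\in\ell\}$. We write $\vartheta$ for the class of its circles $\{\zeta=\mathrm{const}\}$, oriented by $\theta$. In the same way, a straight segment $I$ starting at $0$ gives a flat Lagrangian disk $\Delta_I$. Exchanging $z_1$ and $z_2$ preserves $C_\ell$ and $\Delta_I$, and changes the signs of $m$ and $\vartheta$.

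Let $G_t$ be a compactly supported Hamiltonian on $\C$ with time-one map $\phi$, and let $\chi(m)$ be a cutoff function equal to $1$ near $0$. We denote by $\Phi$ the time-one map of $\chi(m)G_t(\zeta)$ on $\R\times S^1\times\C$. It preserves $m$, and
\begin{equation}\label{eq:Phi}
\Phi(m,\theta,\zeta)=(m,\theta,\phi(\zeta))\quad\text{near }m=0.
\end{equation}

Now let $D$ be a compressing disk of $L$. By the neighborhood theorem for clean intersections~\cite{Po}, a neighborhood of $D$ is identified with a neighborhood of $\Delta_I$ so that $L$ becomes $C_\ell$, where $I$ ends transversely on $\ell$. Take a thin convex neighborhood $O$ of $I$ and a cutoff $\chi$ with small support. Choose $G_t$ supported in $O$ so that $\ell'=\phi(\ell)$ passes on the other side of $0$. The \textbf{mutation} of $L$ along $D$ is $L'=\Phi(L)$. This is Yau's disk surgery~\cite{Yau}, as used in~\cite{STW,PT}. We identify $H_1(L)$ with $H_1(L')$ by $\Phi$. A generic segment in $O$ from $0$ to its first intersection with $\ell'$ gives a compressing disk $D'$ of $L'$, and $\delta_{D'}=-\delta_D$.

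The Lagrangian $L'$ is exact because $\phi$ is Hamiltonian. It is also Lagrangian isotopic to $L$, and hence Maslov-$0$. Indeed, $d\theta$ extends to a closed $1$-form on $L$ since $\partial D$ is non-separating. Push $L$ along this form to a small positive level of $m$, move $\ell$ to $\ell'$ at that level, and push back.

\subsection{The wall-crossing formula}

The next statement is well known for tori, and its analogue for microlocal sheaves is proved in~\cite{STW}. We include the reduction of the general case to that of tori.

\begin{proposition}\label{prop:wall}
Let $L'$ be the mutation of $L$ along $D$. Then $L_\rho\cong L'_{\rho'}$ whenever $1\pm\rho(\vartheta)\neq0$ and
\begin{equation}\label{eq:wall}
\rho'(\alpha)=\pm\rho(\alpha)\,\bigl(1\pm\rho(\vartheta)\bigr)^{-\delta_D(\alpha)}\qquad\text{for all }\alpha\in H_1(L;\Z).
\end{equation}
The signs are determined by the spin structures and do not depend on $\rho$.
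\end{proposition}

\begin{proof}
For a torus, see~\cite[Proposition 11.8]{Se} and also~\cite{PT,HKL}. To compare conventions, let $\ell$ be a counterclockwise loop around $0$ and let $\alpha=\{\theta=0\}\times\ell$. Then $\delta_D(\alpha)=-1$, and~\eqref{eq:wall} equates the Chekanov potential $\rho'(\alpha)$ with the Clifford potential $\rho(\alpha)(1+\rho(\vartheta))$.

In general, locality lets us work in the completion of $D^*L$ with one handle attached along the conormal lift of $\partial D$. Let $A\subset L$ be an annulus around $\partial D$ outside of which $L'=L$. The hypersurface $H=T^*L|_{\partial A}$ separates an inner part, containing the handle, from an outer part $T^*(L\setminus A)$. The inner part is the same as in the case of a torus.

A neighborhood of $H$ is $T^*\partial A\times T^*(-1,1)$. Perturb the ordered triple $(L,L',L)$ so that in this neighborhood its members are products of perturbed zero sections of $T^*\partial A$ with three lines through $0\in T^*(-1,1)$. Order the slopes so that $0$ has degree zero for each ordered pair. Use almost complex structures for which the projection to $T^*(-1,1)$ is holomorphic. The regions above and below the lines are unbounded, so by the open mapping theorem the projection of a holomorphic strip or triangle misses them. Consequently no strip or triangle crosses $H$, and those with output on $H$ are contained in $H$.

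It follows that each Floer complex is the fiber product of an inner and an outer complex over their common quotient, which is spanned by the generators on $H$. It also follows that the projection $\mathrm{res}$ to this quotient respects products. The outer complex and the quotient are the Morse complexes of $L\setminus A$ and $\partial A$, with local coefficients.

Take a pair of local systems on the torus and its mutation that satisfy~\eqref{eq:wall}, with the given holonomy along $\vartheta$. Let $a_0,b_0$ be mutually inverse isomorphisms between the two objects. Since $\mathrm{res}(b_0)\mathrm{res}(a_0)=1$, the outer part of $a_0$ is an isomorphism of local systems outside $A$. Using it as an identification, we have $\mathrm{res}(a_0)=\mathrm{res}(b_0)=1$.

Transplanting the inner parts of the local systems to $L$ and $L'$ turns $\rho$ into the local system $\rho'$ of~\eqref{eq:wall}. By Mayer--Vietoris, the inner parts of $a_0$ and $b_0$ glue to the unit of $H^0(L\setminus A)$. This gives degree zero morphisms $a\colon L_\rho\to L'_{\rho'}$ and $b\colon L'_{\rho'}\to L_\rho$ with $\mathrm{res}(ba)=1$. Both objects have degree zero endomorphism algebra $\C$, so $a$ is an isomorphism.
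\end{proof}

\section{Compressing disks and an invariant of exact Lagrangian surfaces}\label{sec:finite}

In this section all surfaces lie in $T_{p,q,r}$ and have positive genus.

\begin{definition}
A \textbf{birational equivalence} from $L$ to $L'$ is a birational map $\mu\colon\T_L\dashrightarrow\T_{L'}$ such that, for suitable gradings, $L_\rho\cong L'_{\mu(\rho)}$ for all $\rho$ in a dense Zariski open set. Through $\mu$, a prime divisor $E\subset\T_{L'}$ defines a valuation $\ord_E$ on $\C(\T_L)$, and hence a class
\[
w_E\in H^1(L;\Z),\qquad w_E(\alpha)=\ord_E(z^\alpha).
\]
Let $\cE(L)$ be the set of these classes, as $L'$, $\mu$ and $E$ vary, and put
\[
n(L)=\sup\bigl\{\,|\langle w\cup w',[L]\rangle|\ :\ w,w'\in\cE(L)\bigr\}.
\]
\end{definition}

A change of spin structure multiplies characters by signs, so it does not affect $\cE(L)$.

\begin{lemma}\label{lem:basic}
If $\psi$ is a symplectomorphism of $T_{p,q,r}$, then $n(\psi(L))=n(L)$. If $D$ is a compressing disk of $L$, then $\delta_D\in\cE(L)$.
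\end{lemma}

\begin{proof}
The restriction of $\psi$ to a Liouville domain containing $L$ and $L'$ is an exact embedding. By locality, $\psi$ takes birational equivalences to birational equivalences, and so does $\psi^{-1}$. This proves the first claim.

For the second, let $L'$ be the mutation along $D$, so that~\eqref{eq:wall} is a birational equivalence. Since $\vartheta$ is primitive, $E=\{1\pm\rho'(\vartheta)=0\}$ is a prime divisor of $\T_{L'}$. Solving~\eqref{eq:wall} for $\rho$ gives $w_E=\delta_D$.
\end{proof}

\subsection{Finiteness}

\begin{theorem}\label{thm:finite}
For every surface $L\subset T_{p,q,r}$ the set $\cE(L)$ is finite. In particular $n(L)<\infty$.
\end{theorem}

Together with Lemma~\ref{lem:basic}, this proves Theorem~\ref{thm:disks}.

Let $Y$ and $U$ be as in Theorem~\ref{thm:hms}, and fix a nowhere vanishing algebraic $2$-form $\sigma$ on $U$. A \textbf{family} over a smooth variety $B$ is a perfect complex $\cP$ on $Y\times B$ whose support is disjoint from $\partial Y\times B$. We write $\cP_b$ for its derived fibers.

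A family has a Mukai form, defined as follows. Locally on $B$, contracting the Atiyah class of $\cP$ with a vector field $u$ on $B$ gives a class $\kappa(u)\in\Ext^1(\cP,\cP)$. Its restriction to each fiber is the Kodaira--Spencer class; see~\cite{HT}. Multiplication by $\sigma$ is an isomorphism $\cP\cong\cP\otimes K_Y$. Thus, over an affine open set $B_0\subset B$,
\[
\Omega_\cP(u,v)=\operatorname{tr}\bigl(\sigma\,\kappa(u)\kappa(v)\bigr)\in H^2(Y\times B_0,K_Y\boxtimes\cO)=\cO(B_0)
\]
defines a regular bilinear form on the tangent bundle. We only use its determinant
\[
\eta_\cP\in H^0(B,K_B^{\otimes2}).
\]
By Serre duality, $\eta_\cP$ is nonzero at every point where $\kappa\colon T_bB\to\Ext^1(\cP_b,\cP_b)$ is an isomorphism.

\begin{lemma}\label{lem:family}
For each surface $L$ there is a family $\cP$ over $\T_L$ such that $\cP_\rho$ is mirror to $L_\rho$ and $\eta_\cP$ vanishes nowhere. If $\mu$ is a birational equivalence from $L$ to $L'$, and $\cP'$ is the family of $L'$, then $\cP\cong\mu^*\cP'$ over a dense open subset of $\T_L$.
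\end{lemma}

\begin{proof}
Let $R=\C[H_1(L;\Z)]$, and give $L$ its tautological rank one local system over $R$. Since $L$ is compact and exact, $K\mapsto CF^*(K,L;R)$ is a contravariant $A_\infty$ functor from $\mathcal W(T_{p,q,r})$ to perfect complexes of $R$-modules.

By~\cite[Theorem 3.0.4]{BNP}, a $\C$-linear exact functor of enhanced categories from perfect complexes on $U$ to $D^b\Coh(\T_L)$ is represented by a bounded coherent kernel on $U\times\T_L$ whose support is proper over $\T_L$. Apply this to our functor, composed with Theorem~\ref{thm:hms} and duality of perfect complexes. The kernel extends by zero to a family $\cP$, and
\begin{equation}\label{eq:kernel}
CF^*(K,L;R)\simeq R\Hom_{U\times\T_L}(\check K\boxtimes\cO,\cP)
\end{equation}
naturally in $K$, where $\check K$ is the mirror of $K$. Specializing at $\rho$ and using the Yoneda lemma shows that $\cP_\rho$ is mirror to $L_\rho$. In particular, $\Ext^1(\cP_\rho,\cP_\rho)=H^1(L;\C)$ has the same dimension as $\T_L$.

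It remains to see that $\kappa$ is injective. A nonzero tangent vector $u$ at $\rho$ is a map $R\to\C[\e]/\e^2$. It defines a rank two local system $\rho_u$ on $L$, which is a non-split extension of $\rho$ by itself. It also defines an extension $\cP_u$ of $\cP_\rho$ by itself, with class $\kappa(u)$. Taking $K=L_\rho$ in~\eqref{eq:kernel} and tensoring with $\C[\e]/\e^2$ gives
\[
\Hom(\cP_\rho,\cP_u)=H^0(L;\rho^{-1}\otimes\rho_u)=\C.
\]
So $\cP_u$ is not split and $\kappa(u)\neq0$. Hence $\eta_\cP$ vanishes nowhere.

For the last claim, restrict to a dense affine open set over which the relative Ext sheaves of $\cP$ and $\mu^*\cP'$ are free, and over which all the fibers are isomorphic. The relative Hom then has rank one and commutes with base change. A generator is an isomorphism on every closed fiber, and hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
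We construct a single variety on which all the valuations $\ord_E$ appear as divisors.

Let $\cP$ be the family of $L$. Choose a dense open set $B\subset\T_L$ over which the reduced support $Z$ of $\cP$ is flat. Then choose a smooth projective compactification $\overline X$ of $B$ to which the map from $B$ to the Hilbert scheme of $Y$ extends. Thus $Z$ extends to a closed subscheme $\overline Z\subset Y\times\overline X$ that is flat over $\overline X$.

The complex $\cP|_{Y\times B}$ extends to a bounded coherent complex $\overline\cP$ supported on $\overline Z$. To see this, represent it by a bounded complex of coherent sheaves set-theoretically supported on $Z$, push forward term by term, and take a coherent subcomplex with the same restriction to $Y\times B$. As $Y\times\overline X$ is smooth, $\overline\cP$ is perfect. It is a family over the open set
\[
X=\{x\in\overline X:\ \overline Z_x\cap\partial Y=\varnothing\}\supset B.
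\]
Therefore $\eta_\cP|_B$ extends to a regular section $\eta$ of $K_X^{\otimes2}$.

Now fix $L'$, $\mu$ and $E$, and let $\cO_E$ be the local ring of $\T_{L'}$ at the generic point of $E$. Since $\overline X$ is projective, $\mu^{-1}$ defines a morphism $\Spec\cO_E\to\overline X$. The pullback of $\overline Z$ is flat over $\cO_E$, so it is the closure of its generic fiber. By Lemma~\ref{lem:family}, this generic fiber lies in the support of $\cP'$, which is closed and disjoint from $\partial Y\times\T_{L'}$. Hence $\Spec\cO_E$ maps to $X$.

We thus have a birational morphism to $X$ from a neighborhood of the generic point of $E$. By Lemma~\ref{lem:family} it pulls $\eta$ back to $\eta_{\cP'}$, which vanishes nowhere. Since $\eta$ is regular, the Jacobian of this morphism cannot vanish along $E$. So $E$ is not contracted, and $\ord_E$ is the valuation of a prime divisor of $X$. If this divisor meets $B$ then $w_E=0$, because characters are units on $B$. Otherwise it is one of the finitely many components of $X\setminus B$.
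\end{proof}

\subsection{Growth under mutation}

Two compressing disks $D_0,D_1$ of $L$ form a \textbf{Kronecker pair} if $D_0\cap D_1$ consists of two boundary points, at which $\partial D_0$ and $\partial D_1$ cross transversely with the same sign. We then orient the boundaries $\gamma_i=\partial D_i$ so that
\begin{equation}\label{eq:orient}
\delta_{D_0}(\gamma_1)=\delta_{D_1}(\gamma_0)=2.
\end{equation}

\begin{proposition}\label{prop:growth}
Suppose that $L_1$ has a Kronecker pair $D_0,D_1$ and a compressing disk $F$ with $\delta_F(\gamma_0)=0$ and $\delta_F(\gamma_1)=-1$. Then there is a sequence of surfaces $L_1,L_2,\ldots$, each a mutation of the previous one, with $n(L_k)\geq k$.
\end{proposition}

\begin{proof}
We first check that a Kronecker pair survives mutation, which is a special case of the skeletal surgery of~\cite{STW}. Put $D_1$ in the model of Section~\ref{sec:model}, and let $\nu$ be the inward normal of $D_0$. Then $dm(\nu)=\omega(\nu,\partial_\theta)$ is nonzero, with the same sign at both points of $D_0\cap D_1$. After exchanging $z_1$ and $z_2$ if necessary, this sign is positive, which means that $\vartheta=\gamma_1$.

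If the model neighborhood is small, then in it $m>0$ on the interior of $D_0$, and $\partial D_0$ crosses each circle of $C_\ell$ twice, transversely. By~\eqref{eq:Phi}, $D_2=\Phi(D_0)$ is a compressing disk of $L_2=\Phi(L_1)$, and it forms a Kronecker pair with $D_1'\subset\{m=0\}$. We have $\delta_{D_2}=\delta_{D_0}$ and $\delta_{D_1'}=-\delta_{D_1}$. So the convention~\eqref{eq:orient} orients $\partial D_1'$ as $\gamma_1$ and $\partial D_2$ as $\gamma_2=-\gamma_0$.

Next mutate along $D_2$, and continue in this way. We obtain surfaces $L_k$ with Kronecker pairs whose boundaries are $\gamma_{k-1}$ and $\gamma_k=\partial D_k$. Identify all the fields $\C(\T_{L_k})$ using Proposition~\ref{prop:wall}, and let $u_k=z^{\gamma_k}$, which is well defined up to sign. Formula~\eqref{eq:wall} gives
\[
u_{k+1}u_{k-1}=\pm(1\pm u_k)^2.
\]
Let $v=\ord_E$ be the valuation attached to $F$ in the proof of Lemma~\ref{lem:basic}. Then $v(u_0)=0$ and $v(u_1)=-1$. As long as $v(u_k)<0$ we have $v(u_{k+1})=2v(u_k)-v(u_{k-1})$, so $v(u_k)=-k$ for all $k$.

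Birational equivalences can be composed and inverted, so $v$ defines a class $w\in\cE(L_k)$ with $w(\gamma_k)=-k$. The class $\delta_{D_k}$ also lies in $\cE(L_k)$, and it is Poincar\'e dual to $\pm\gamma_k$. Hence $n(L_k)\geq k$.
\end{proof}

\section{Constructing Lagrangian surfaces of every genus in Milnor fibers}\label{sec:construct}

\begin{definition}
An \textbf{admissible triple} $(T,V,S)$ consists of an exact Maslov-$0$ Lagrangian torus $T$ and two disjoint Lagrangian spheres $V$ and $S$, such that $V$ meets $T$ cleanly in one non-separating circle and $S$ meets $T$ transversely in one point.
\end{definition}

\subsection{Surfaces from an admissible triple}

\begin{proposition}\label{prop:surface}
Given an admissible triple and $g\geq2$, there is a surface $\Sigma$ of genus $g$ with $[\Sigma]\cdot[T]=\pm1$ that has compressing disks $D_0,D_1,F$ as in Proposition~\ref{prop:growth}.
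\end{proposition}

\begin{proof}
Put $k=g+1$ and $a=1/(k+1)$. Identify $T$ with $\R^2/\langle(0,1),(1,a)\rangle$ so that $T\cap V$ is the circle $c=\{x_1\in\Z\}$ and $T\cap S=(\frac12,0)$. Choose a Weinstein neighborhood $N$ of $T$, with fiber coordinates $y_1,y_2$, in which
\[
V=\{x_1\in\Z,\ y_2=0\},\qquad S=\{x_1=\tfrac12,\ x_2=0\}.
\]
After multiplying the symplectic form by a constant, we may assume that $N=\{|y|<R\}$ with $R$ as large as we wish.

\textbf{Modifying the spheres.} Let $\psi$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,-1]$ and to $k$ on $[1,\infty)$, such that $\psi-k/2$ is odd. Replace $V\cap N$ by $\{x_1+\psi(y_1)\in\Z,\ y_2=0\}$. This changes only a compact annulus, and gives a Lagrangian sphere $V_1$. Now use $x_1+\psi(y_1)$ as a new coordinate in place of $x_1$. This change of coordinates is symplectic, $T$ is still the zero section, and in $N$ we have
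\[
V_1=\{x_1\in\Z,\ y_2=0\},\qquad S=\beta_0\times\{x_2=0\},
\]
where $\beta_0$ is the curve $x_1=\frac12+\psi(y_1)$ in the $(x_1,y_1)$-plane.

Inside the strip $0<x_1<k+1$, deform a compact part of $\beta_0$ to obtain a curve $\beta_1$ whose part over $\frac34\leq x_1\leq k+\frac14$ is the segment $y_1=0$. We do this through embedded curves that are symmetric about the point $(\frac{k+1}2,0)$. Then no net area is swept, and the deformation is generated by a compactly supported Hamiltonian $H_t(x_1,y_1)$.

The rectangle $(0,k+1)\times(-\frac a2,\frac a2)$ embeds in $T$. Over it, apply to $S$ the flow of $H_t(x_1,y_1)\tau(y_2)$, where $\tau$ is a cutoff function equal to $1$ near $0$. Since $R$ is large, $\tau'$ can be made so small that the image stays in $|x_2|<a/2$. The flow preserves $y_2$, so we obtain a Lagrangian sphere $S_1$ that agrees with $\beta_1\times\{x_2=0\}$ near $y_2=0$.

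It follows that $S_1$ and $V_1$ meet exactly at the $k$ points $o_j=(j,0)\in T$, for $1\leq j\leq k$. Near the zero section $V_1$ is the conormal bundle of $c$. Near the arc $e=[\frac34,k+\frac14]\times\{0\}$, the sphere $S_1$ is the conormal bundle of $e$.

\textbf{Surgery.} Center the coordinates at $o_j$, rotate them by $\pi/4$, and put $z_i=x_i+\sqrt{-1}\,y_i$. Then $T$ becomes $\R^2$, and $S_1\cup V_1$ becomes $\{z_2=\pm\bar z_1\}$. In the notation of Section~\ref{sec:model}, this is the closure of $\{m=0,\ \zeta\in\R\setminus0\}$. Choose $G_t$ supported very close to $0$ so that $\ell=\phi(\R)$ avoids $0$, and replace the two planes by $C_\ell$. We make the same replacement, up to translation, at every $o_j$. The result is an embedded connected Lagrangian $\Sigma$ of Euler characteristic $4-2k=2-2g$. A fixed segment from $0$ to $\ell$ gives a Lagrangian disk $\Delta_j$ across the $j$th neck.

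The group $H_1(\Sigma;\Z)$ is generated by the circles $\partial\Delta_j$ and by $k-1$ further loops. The $j$th loop runs along $e$ from $o_j$ to $o_{j+1}$, crosses the neck there, returns along $c$, and crosses the neck at $o_j$ along the reversed translate of the first crossing.

All these loops lie in $N$. Since $T$ is exact and Maslov-$0$, we may compute their actions with $y\,dx$ and their Maslov indices with the translation invariant volume form. Both vanish on $\partial\Delta_j$. Along $e$ and $c$ the form $y\,dx$ is zero and the phase is constant, and the contributions of the two necks cancel. Hence $\Sigma$ is exact and Maslov-$0$. It is therefore orientable of genus $g$. Its class is $\pm[S_1]\pm[V_1]$. As $V_1$ meets $T$ cleanly in a circle, $[V_1]\cdot[T]=0$, and so $[\Sigma]\cdot[T]=\pm1$.

\textbf{The disks.} Consider the rectangle $Q=[1,2]\times[-a,0]$ in $T$. Its interior is embedded and disjoint from $S_1\cup V_1$. Its horizontal sides are the arcs of $e$ from $o_1$ to $o_2$ and from $o_2$ to $o_3$, and its vertical sides are two different arcs of $c$. It has one corner at $o_1$ and one at $o_3$. Its corners $(2,0)$ and $(1,-a)$ fill two opposite quadrants at $o_2$.

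At each of these three points, after exchanging $z_1$ and $z_2$ if necessary, the quadrants filled by $Q$ are among
\[
\{m\geq0,\ \theta=0,\ \zeta\in\R\}\qquad\text{and}\qquad\{m\geq0,\ \theta=\pi,\ \zeta\in\R\}.
\]
Replace them by their images under $\Phi$. By~\eqref{eq:Phi}, the images are disjoint smooth Lagrangian half-planes in $\C^2$. They meet $\{m=0\}$ only in their boundaries $\{\theta=0\}\times\ell$ and $\{\theta=\pi\}\times\ell$, along which they are cleanly attached to $C_\ell$. This turns $Q$ into a smooth embedded Lagrangian disk $Q'$ with $Q'\cap\Sigma=\partial Q'$. It meets $\Delta_2$ in two boundary points and $\Delta_1$ in one, and the boundaries cross transversely.

Traverse $\partial Q'$ starting along $e$ from $o_1$ to $o_2$. It passes from $S_1$ to $V_1$ at both visits to $o_2$, and from $V_1$ to $S_1$ at $o_1$. The circles $\partial\Delta_j$ are all co-oriented toward the same sphere, since they are translates of one another. So for one orientation of $\partial Q'$,
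\[
\delta_{\Delta_2}(\partial Q')=2,\qquad\delta_{\Delta_1}(\partial Q')=-1,\qquad\delta_{\Delta_1}(\partial\Delta_2)=0.
\]
In particular the three boundaries are non-separating. Take $D_0=\Delta_2$, $D_1=Q'$ and $F=\Delta_1$.
\end{proof}

\subsection{Admissible triples in Milnor fibers}

Give $(x,y,z)$ the weights $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$, and let $d=3,4,6$ respectively. We use the following part of Arnold's classification~\cite[\S\S15--16]{AGV}. In suitable coordinates, a non-simple germ has a weighted expansion $f_{(d)}+f_{(d+1)}+\cdots$ for one of these weight systems. Here $f_{(d)}$ is, respectively, a cubic form, the sum of $z^2$ and a binary quartic, or $z^2+y^3+a_1x^2y^2+a_2x^4y+a_3x^6$. If $f_{(d)}$ has an isolated singularity, the germ is parabolic. If the only singularity of the curve $f_{(d)}=0$ is one node, and $f_{(d+1)}$ does not vanish there, the germ has type $T_{3,3,4}$, $T_{2,4,5}$ or $T_{2,3,7}$ respectively.

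In each of the three families, one-nodal curves are dense among the singular ones. This gives the following classical fact.

\begin{lemma}\label{lem:adjacent}
A singularity that is neither simple nor parabolic is adjacent to $T_{3,3,4}$, $T_{2,4,5}$ or $T_{2,3,7}$.
\end{lemma}

\begin{proposition}\label{prop:triple}
Each of $T_{3,3,4}$, $T_{2,4,5}$ and $T_{2,3,7}$ contains an admissible triple.
\end{proposition}

\begin{proof}
The sphere $S$ will be a component of the real locus. We find $T$ and $V$ in a limit with a circle symmetry, and transport them compatibly with complex conjugation. Put $f_t=x^d+h(y,z)-t\,xyz$, with the following data:
\[
\begin{array}{c|c|c|c}
d& h & t_0 & \text{type}\\ \hline
3& y^2z+yz^2 & 3 & T_{3,3,4}\\
4& y^2z+z^2 & 2\sqrt2 & T_{2,4,5}\\
6& y^3+z^2 & 432^{1/6} & T_{2,3,7}
\end{array}
\]
By the inequality of arithmetic and geometric means, $t_0$ is the minimum of $(x^d+h)/xyz$ on $\R^3_{>0}$.

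For real $t>t_0$ the singularity of $f_t$ is isolated, while the curve $f_{t_0}=0$ has a single node, at which $x\neq0$. For $d=3$, the singular points are given by $y=z=tx/3$ and $t^3=27$. For $d=4$ and $d=6$, completing the square in $z$ leaves
\[
-\tfrac14(y^2-txy-2x^2)(y^2-txy+2x^2)\qquad\text{and}\qquad y^3-\tfrac{t^2}4x^2y^2+x^6,
\]
and the claim follows from the discriminants. So $f_{t_0}+x^{d+1}$ has the type listed. Fix a Milnor ball $B_\delta$ for it. For $t_1>t_0$ close to $t_0$, and then for $\e>0$ small,
\[
W=\{f_{t_1}+x^{d+1}=-\e\}\cap B_\delta
\]
is a smooth fiber of a small deformation of this germ, and hence a copy of its Milnor fiber.

\textbf{The sphere $S$.} The positive real points of this hypersurface form the level set
\[
\frac{x^d+h(y,z)+x^{d+1}+\e}{xyz}=t_1.
\]
The point $(1,1,1)$ is interior to the Newton polytope of the numerator. So the left side is a proper strictly convex function of $(\log x,\log y,\log z)$. Its minimum is less than $t_1$ for small $\e$, and therefore the level set is a Lagrangian sphere $S$.

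On $S$ we have $(x^d+h)/xyz\leq t_1$. This confines $S$ to a fixed compact set of weighted rays in $\R^3_{>0}$, on which $x^d/xyz$ is bounded below. We also have $x^{d+1}/xyz\leq t_1-t_0$ on $S$. Hence $x\leq C(t_1-t_0)$, and $S$ lies in the interior of $B_\delta$ when $t_1$ is close to $t_0$.

\textbf{Transport.} Consider Liouville domains cut out of a real hypersurface in $\C^3$ by an inequality $\varphi\leq R$, where $\varphi$ is a positive diagonal Hermitian form, with Liouville form $-\frac14d^c\varphi$. Let $P$ be the set of points of the domain in $\R^3_{>0}$. None of the hypersurfaces below meets the boundary of the closed positive octant, so $P$ is always a union of components of the real locus.

Say that the domain has property $(*)$ if it contains an exact torus $T$, of Maslov class zero for the residue volume form, and a Lagrangian sphere $V$, such that
\begin{itemize}
\item $V$ meets $T$ cleanly in one non-separating circle;
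\item $P$ meets $T$ transversely in one point, and is disjoint from $V$.
\end{itemize}
We must prove $(*)$ for $W$.

The property passes from a subdomain to a larger domain. It is also constant in smooth families of such domains. Indeed, conjugation reverses the Liouville forms, so the vector field in Moser's argument can be chosen invariant. The resulting exact symplectomorphisms of the completions respect the completions of $P$. The Liouville flow respects them as well, and it brings $T\cup V$ back into the domain.

\textbf{The symmetric limit.} Let $Z_\infty=\{xyz=x^d+1\}$, with $\varphi$ the standard form. The projection to $x\in\C^*$ is a conic bundle, singular over the roots of $x^d+1$. On $\{|y|=|z|\}$ the Liouville form is the pullback of
\[
\bar\lambda=\tfrac12\bigl(|x|^2\,d\arg x+|w|\,d\arg w\bigr),\qquad w=(x^d+1)/x.
\]
The form $d\bar\lambda$ is positive, and every sector has infinite area both near $0$ and near $\infty$.

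Choose a loop $\Gamma$ of the form $|x|=\varrho(\arg x)$ that avoids the roots and encloses exactly one of them. By changing $\varrho$ in a sector without roots, we can arrange that $\int_\Gamma\bar\lambda=0$. The part of $\{|y|=|z|\}$ over $\Gamma$ is then an exact Lagrangian torus $T$. The residue form is $\pm\,dx\wedge dy/xy$, and the phase of $dx/x$ has winding number zero along $\Gamma$. So $T$ is Maslov-$0$.

Join the enclosed root to another root by an embedded arc in $\C\setminus\R_{\geq0}$ that avoids the remaining roots and crosses $\Gamma$ once, transversely. The part of $\{|y|=|z|\}$ over this arc is a Lagrangian matching sphere $V$. The set $P$ lies over $\R_{>0}$, and meets each circle $|y|=|z|$ there transversely in one point. Hence $Z_\infty\cap\{\varphi\leq R\}$ has property $(*)$ for a large regular value $R$.

\textbf{From $Z_\infty$ to $W$.} We need an estimate. Let $f=f_t+sx^{d+1}$ with $s\in[0,1]$, and let $b\geq0$. Call a point $\xi\neq0$ of $\{f=-b\}$ \emph{bad} if the hypersurface is singular at $\xi$ or tangent there to the level set of $\varphi$. At a bad point, $\nabla f$ is a complex multiple of $(\partial\varphi/\partial\xi_i)_i$. The weighted Euler vector field applied to $f$ gives $-db+sx^{d+1}$, and so
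\begin{equation}\label{eq:bad}
|\xi|\,|\nabla f(\xi)|\leq C\,(b+s|x|^{d+1}),
\end{equation}
with $C$ locally uniform in $\varphi$. For $t>t_0$, the weighted homogeneous map $\nabla f_t$ vanishes only at $0$. It is therefore proper, locally uniformly in $t$, and $|\nabla f_t|\geq c|x|^{d-1}$ for $|x|\leq1$.

The domains $\{xyz=x^d+1+h(uy,uz)\}\cap\{\varphi\leq R\}$ form a smooth family for small $u\geq0$. Rescaling $y$ and $z$ identifies a member with $u>0$ with a domain in $Z_t=\{f_t=-1\}$, where $t=u^{-2}$. By~\eqref{eq:bad} with $s=0$, the bad points of $Z_t$ stay bounded as $t>t_0$ and $\varphi$ vary in compact sets. Hence all sufficiently large sublevel sets of $\varphi$ in $Z_t$ have property $(*)$, for every $t>t_0$ and every $\varphi$.

Now let $t=t_1$. On a small ball $B_{\delta'}\subset B_\delta$ we have $|\nabla f|\geq\frac c2|x|^{d-1}$ for all $s\in[0,1]$, and $\nabla f=\nabla f_{t_1}$ where $x=0$. So $\nabla f$ vanishes there only at the origin. If $\delta'$ is small, then by~\eqref{eq:bad} the hypersurface $\{f=0\}$ has no bad points in $B_{\delta'}$ for the standard form. Thus, for small $\e$, the sets
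\[
W_s=\{f_{t_1}+sx^{d+1}=-\e\}\cap B_{\delta'},\qquad s\in[0,1],
\]
form a smooth family of Liouville domains.

By~\eqref{eq:bad} again, $\{f_{t_1}=-\e\}$ has no bad points outside $B_{\delta'}$ when $\e$ is small. A real weighted rescaling therefore identifies $W_0$ with a sublevel set in $Z_{t_1}$ that contains all the bad points. So $W_0$ has property $(*)$. It follows that $W_1$ has it, and so does $W\supset W_1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find a primitive surface of genus $g$ such that $n$ is unbounded on its iterated mutations. Indeed, these mutations are all Lagrangian isotopic, and hence primitive. Each has finite $n$ by Theorem~\ref{thm:finite}, so $n$ takes infinitely many values on them. Surfaces with different values are not related by a symplectomorphism, by Lemma~\ref{lem:basic}.

Suppose that (a) holds and $g\geq2$. By Lemma~\ref{lem:adjacent} and Proposition~\ref{prop:triple}, $T_{p,q,r}$ contains an admissible triple. Propositions~\ref{prop:surface} and~\ref{prop:growth} then provide the surface.

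If $g=1$ then (a) implies (b), so it remains to treat (b). Let $L$ be the zero section in Theorem~\ref{thm:hms}(2). The cores of the handles extend to compressing disks whose boundaries generate $H_1(L;\Z)$, so $L$ is Maslov-$0$. It is primitive because it meets a generic cotangent fiber, which is properly embedded, in one point. The intersection quiver of the disks has three groups of $p$, $q$ and $r$ vertices, with one arrow from each vertex to each vertex of the cyclically next group.

For geodesics on a torus, Shende, Treumann and Williams~\cite[Section 1.1]{STW} prove that every sequence of quiver mutations is realized by mutations of the torus. The resulting torus $L'$ has compressing disks whose algebraic intersection numbers are given by the mutated quiver. By Lemma~\ref{lem:basic}, $n(L')$ is at least the largest arrow multiplicity in that quiver. So it is enough to show that the mutation class of the quiver is infinite.

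Order the indices so that $p\leq q\leq r$. Then $r\geq3$ by (b). If $q\geq2$, there is a full subquiver that is an acyclic orientation of the complete bipartite graph $K_{2,3}$. If $p=q=1$, then $r\geq4$, and mutation at the vertex of the first group gives a star with $r+1\geq5$ leaves. A connected acyclic quiver with at least three vertices has finite mutation class only if it is of Dynkin or extended Dynkin type~\cite{BR}. Neither of these two quivers is of such a type, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Vanishing cycles realize genus $0$. For simple $f$ no other genus occurs, by~\cite{Ri}. For parabolic $f$ the intersection form is negative semi-definite. An orientable Lagrangian of genus $g$ has self-intersection $2g-2$, so $g\leq1$, and Theorem~\ref{thm:main} supplies the tori.

For any other $f$, Lemma~\ref{lem:adjacent} gives an exact embedding of a hyperbolic $T_{p,q,r}$ in $M_f$. Take the genus $g$ surfaces constructed above, on which the invariant $n$, computed in $T_{p,q,r}$, takes distinct values. They remain exact, Maslov-$0$ and Lagrangian isotopic in $M_f$. They remain primitive because a distinguished basis of vanishing cycles of $T_{p,q,r}$ extends to one of $M_f$.

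Suppose that two of them, $L$ and $L'$, are Hamiltonian isotopic in $M_f$. The isotopy gives a diffeomorphism $\psi\colon L\to L'$ such that $L_\rho\cong L'_{\psi_*\rho}$ for all $\rho$, for suitable gradings and spin structures. By locality these isomorphisms already hold in $T_{p,q,r}$. Hence $\psi^*\cE(L')=\cE(L)$ and $n(L)=n(L')$, a contradiction.
\end{proof}

\end{document}
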